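\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\allowdisplaybreaks

\begin{document}

\title{A Short Converse for Secure Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k,d,\ell)$ secure exact-repair regenerating code must hide the stored file from an eavesdropper who sees the repair data of any $\ell$ nodes. Shao, Liu, Tian and Shen proved that once $\ell$ reaches an explicit threshold, the tradeoff region between storage and repair bandwidth has a single corner point, the one achieved by Shah, Rashmi and Kumar (the SRK point). We give a one-page proof of this theorem for all parameters. It combines three bounds on the file size, read from one triangular array of joint entropies, and a single concavity step takes the place of the original exchange lemma. The same array gives a short derivation of the $(7,6,6,1)$ region, which has two corner points. With a further argument, it also gives a necessary and sufficient condition for the SRK point to be the only corner point.
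\end{abstract}

\section{Introduction}
A distributed storage system has to survive node failures and replace the failed nodes cheaply. The {\em regenerating codes} of Dimakis et al.~\cite{Dimakis} address both needs. A file of size $B$ is spread over $n$ nodes of capacity $\alpha$, any $k$ nodes determine the file, and a lost node is rebuilt from messages of size $\beta$ sent by any $d$ others. The repair is {\em exact} if it restores the original content of the node.

Pawar, El Rouayheb and Ramchandran~\cite{PRR} added a secrecy requirement. In the version studied here, the data sent to repair any $\ell$ nodes must reveal nothing about the file. Shah, Rashmi and Kumar~\cite{SRK} constructed such codes with the least possible repair bandwidth. Their operating point, the {\em SRK point}, was found to be the only corner point of the tradeoff region in several special cases~\cite{TACB,YSY}. Shao, Liu, Tian and Shen~\cite{SLTS} unified these results by proving that this happens whenever $\ell$ is at least an explicit number $\ell^*(k,d)$. They also showed that the $(7,6,6,1)$ region has two corner points.

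The proof of the single-corner theorem in~\cite{SLTS} has two cases. The harder one uses an {\em exchange lemma}, established by induction over a partition of the helper nodes; related lemmas drive the converses in~\cite{SLT,SLTS2}. Ye, Liu, Shum and Yeung~\cite{YLSY} later found the exact threshold for $k=d$ and gave a sufficient condition for $k<d$. Their proof for $k=d$ is an induction on $\ell$, which combines a family of bounds with weights that are verified separately.

This paper makes two contributions.
\begin{itemize}
\item The main one is a short proof of the single-corner theorem of~\cite{SLTS} at full strength. The whole converse is in Section~\ref{sec:main}. It uses only symmetry and the basic properties of entropy, it needs no exchange lemma, and one calculation covers both cases of~\cite{SLTS}. The converse for the $(7,6,6,1)$ problem then comes from applying one inequality twice.
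\item As an application of the same method, we determine for all $(n,k,d,\ell)$ whether the SRK point is the only corner point. To our knowledge this is new for $k<d$. The short converse proofs do not depend on it.
\end{itemize}

\section{Problem Formulation and Known Results}
Fix integers $n>d\geq k>\ell\geq1$, and write $[i:j]=\{i,\ldots,j\}$. The message $\sM$ is uniform with entropy $B>0$. Node $i\in[1:n]$ stores $\sW_i$, a function of $\sM$ and of an independent uniform key. When a set $\mathcal{B}$ of $d$ nodes repairs a node $j\notin\mathcal{B}$, each $i\in\mathcal{B}$ sends $\sS^{\mathcal{B}}_{i\to j}$, a function of $\sW_i$. The logarithms of the alphabet sizes of $\sW_i$ and $\sS^{\mathcal{B}}_{i\to j}$ are $\alpha$ and $\beta$. A code must meet three requirements:
\begin{itemize}
\item (message recovery) any $k$ of the $\sW_i$ determine $\sM$;
\item (node regeneration) $(\sS^{\mathcal{B}}_{i\to j}:i\in\mathcal{B})$ determines $\sW_j$;
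\item (repair secrecy) for any $\ell$ nodes, the collection of all messages that can be sent to them is independent of $\sM$.
\end{itemize}
The {\em tradeoff region} $\mathcal{R}_{n,k,d,\ell}$ is the closure of the set of pairs $(\bar\alpha,\bar\beta)=(\alpha/B,\beta/B)$ of such codes. By space sharing and padding, it is convex and closed under increasing either coordinate.

For $t\in[0:k]$, let
\begin{align}
T_t:=\sum_{s=t}^{k-1}(d-s),
\end{align}
which is written $T_{k,d,t}$ in~\cite{SLTS}. The result of~\cite{SRK} is that, for all parameters,
\begin{align}
(d/T_\ell,\;1/T_\ell)\in\mathcal{R}_{n,k,d,\ell}.\label{eq:SRK}
\end{align}
This is the SRK point. It is the {\em only corner point} if $\mathcal{R}_{n,k,d,\ell}=\{\bar\alpha\geq d/T_\ell,\ \bar\beta\geq1/T_\ell\}$. As in~\cite{SLTS}, we quote \eqref{eq:SRK} for achievability. No other result on regenerating codes is assumed.

\section{Main Results}
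The number $\ell^*(k,d)$ is the least $\ell\geq1$ for which
\begin{align}
T_\ell\leq d+\sqrt{d\ell}.\label{eq:cond}
\end{align}
The left side decreases and the right side increases with $\ell$, so $\ell\geq\ell^*(k,d)$ is equivalent to \eqref{eq:cond}.

\begin{thm}[{\cite[Theorem~1]{SLTS}}]\label{thm1}
Every $(\bar\alpha,\bar\beta)\in\mathcal{R}_{n,k,d,\ell}$ satisfies
\begin{align}
\bar\beta\geq1/T_\ell.\label{eq:C1}
\end{align}
If $\ell\geq\ell^*(k,d)$, it also satisfies
\begin{align}
\bar\alpha\geq d/T_\ell,\label{eq:C2}
\end{align}
and hence the SRK point is the only corner point.
\end{thm}

The second theorem shows that some condition on $\ell$ is needed.

\begin{thm}[{\cite[Theorems~3 and~4]{SLTS}}]\label{thm2}
For $n\geq7$, every $(\bar\alpha,\bar\beta)\in\mathcal{R}_{n,n-1,n-1,1}$ satisfies
\begin{align}
n\bar\alpha+\frac{(n-1)(n-6)}{2}\bar\beta\geq3.\label{eq:C3}
\end{align}
Moreover,
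\begin{align}
\mathcal{R}_{7,6,6,1}=\left\{(\bar\alpha,\bar\beta):\bar\beta\geq\tfrac1{15},\ 7\bar\alpha+3\bar\beta\geq3,\ \bar\alpha\geq\tfrac38\right\}.\label{eq:C4}
\end{align}
\end{thm}

To state the exact condition, put
\begin{align}
\alpha^\circ:=\binom d2+\binom{d-k+1}{2}=d^2-T_0,\qquad B^\circ:=\sum_{s=\ell}^{k-1}(d-s)(d-s-1).
\end{align}

\begin{thm}\label{thm3}
The SRK point is the only corner point of $\mathcal{R}_{n,k,d,\ell}$ if and only if
\begin{align}
dB^\circ\leq T_\ell\,\alpha^\circ.\label{eq:exact}
\end{align}
\end{thm}

For $k=d$, condition \eqref{eq:exact} reduces to $d\leq4\ell+1$, the threshold of~\cite{YLSY}. For $k=\ell+2$ it reduces to $d\leq\ell^2+3\ell+1$, whereas \eqref{eq:cond} covers only $d\leq4\ell+1$.

Section~\ref{sec:code} gives the code needed for Theorems~\ref{thm2} and~\ref{thm3}, and Section~\ref{sec:converse} proves the converses. A reader interested only in Theorem~\ref{thm1} can go directly to Section~\ref{sec:main}.

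\section{An $(n,k,d,\ell)$ Code Construction}\label{sec:code}
We show that if $B^\circ>0$, then
\begin{align}
\left(\alpha^\circ/B^\circ,\;(d-1)/B^\circ\right)\in\mathcal{R}_{n,k,d,\ell}.\label{eq:second}
\end{align}
Before secrecy is imposed, the code has the parameters of the mode-two cascade code of Elyasi and Mohajer~\cite{EM}. The use of multilinear forms for such codes is due to Duursma, Li and Wang~\cite{DLW}, and secrecy comes from coset coding~\cite{OW}. For $k=d$, the point \eqref{eq:second} is known~\cite{SLTS,EKM}.

Let $q$ be a large prime, let $\bu_1,\ldots,\bu_n\in\mathbb{F}_q^d$ be distinct Vandermonde vectors $(1,z,\ldots,z^{d-1})$, and let $\mathcal{V}$ be the subspace of vectors whose first $k$ coordinates vanish. Any $d$ of the $\bu_i$ span $\mathbb{F}_q^d$, and so do any $k$ of them together with $\mathcal{V}$. Consider the trilinear forms $\Theta(\ba,\bb,\bc)$ on $\mathbb{F}_q^d$ that are symmetric in $\ba,\bb$ and vanish when $\ba,\bb\in\mathcal{V}$. They form a space of dimension $dT_0$. Let $\mathcal{F}$ be the space of the associated forms
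\[
\Omega(\ba,\bb,\bc):=\Theta(\ba,\bb,\bc)-\Theta(\ba,\bc,\bb).
\]
The kernel of $\Theta\mapsto\Omega$ consists of the fully symmetric $\Theta$. These have one free coefficient for each triple $1\leq h\leq i\leq j\leq d$ with $i\leq k$, so
\[
\dim\mathcal{F}=dT_0-\sum_{s=0}^{k-1}(s+1)(d-s)=\sum_{s=0}^{k-1}(d-s)(d-s-1).
\]
Each $\Omega\in\mathcal{F}$ is alternating in its last two arguments, vanishes on $\mathcal{V}^3$, and satisfies
\begin{align}
\Omega(\ba,\bb,\bc)=\Omega(\bb,\ba,\bc)-\Omega(\bc,\ba,\bb).\label{eq:cyc}
\end{align}

Node $i$ stores $\Omega(\bu_i,\cdot,\cdot)$ and the restriction of $\Omega(\cdot,\bu_i,\cdot)$ to $\mathcal{V}\times\mathcal{V}$. The first takes $\binom d2$ symbols. By \eqref{eq:cyc}, the second then requires only its $\binom{d-k+1}2$ entries on and above the diagonal, for a total of $\alpha^\circ$. The three requirements are checked in turn.
\begin{itemize}
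\item[1)] {\em Recovery.} Given $k$ nodes, let $i,j$ range over them and let $\bv,\bv'\in\mathcal{V}$. The values $\Omega(\bu_i,\cdot,\cdot)$ and $\Omega(\bv,\bu_i,\bv')=-\Omega(\bv,\bv',\bu_i)$ are stored, $\Omega(\bv,\bu_i,\bu_j)$ follows from \eqref{eq:cyc}, and $\Omega$ is zero on $\mathcal{V}^3$. This determines $\Omega$.
\item[2)] {\em Repair.} Helper $i$ sends $\Omega(\bu_i,\bu_j,\cdot)$ to node $j$. This linear form vanishes at $\bu_j$, so it takes $d-1$ symbols. Any $d$ such messages determine $\Omega(\cdot,\bu_j,\cdot)$, and \eqref{eq:cyc} then gives $\Omega(\bu_j,\cdot,\cdot)$.
\item[3)] {\em Secrecy.} Given a set $\mathcal{E}$ of $\ell$ nodes, take a basis $\be_1,\ldots,\be_d$ that begins with their vectors. The eavesdropper sees a linear function of the forms $\Omega(\cdot,\be_i,\cdot)$, $i\leq\ell$. By induction on $i$, these are determined by the values $\Omega(\be_h,\be_i,\be_j)$ with $i\leq\ell$, $h\geq i$ and $j>i$: use \eqref{eq:cyc} when $h<i$, and alternation when $j\leq i$. There are $\sum_{s=0}^{\ell-1}(d-s)(d-s-1)$ such values, so the kernel $\mathcal{N}_{\mathcal{E}}\subseteq\mathcal{F}$ of the eavesdropper's view has dimension at least $B^\circ$.

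Choose a linear map $L:\mathcal{F}\to\mathbb{F}_q^{B^\circ}$ that is surjective on every $\mathcal{N}_{\mathcal{E}}$. This is possible for large $q$, since it suffices that finitely many nonzero polynomials in the entries of $L$ do not vanish. Use the key to draw $\Omega$ uniformly from $L^{-1}(\sM)$. Then $\Omega$ is uniform on $\mathcal{F}$. Given the eavesdropper's view, it is uniform on a coset of $\mathcal{N}_{\mathcal{E}}$, so $\sM=L(\Omega)$ remains uniform.
\end{itemize}

This proves \eqref{eq:second}. If \eqref{eq:exact} fails, the point has $\bar\alpha<d/T_\ell$, which gives the ``only if'' part of Theorem~\ref{thm3}. For $(7,6,6,1)$ the point is $(3/8,1/8)$ and the SRK point is $(2/5,1/15)$. These are the two corners of the set in \eqref{eq:C4}, which is therefore achievable.

\section{Proof of the Converse Results}\label{sec:converse}
\subsection{Proof of Theorem~\ref{thm1}}\label{sec:main}
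We begin with two standard reductions and the notation.
\begin{itemize}
\item[1)] {\em Number of nodes.} Discarding nodes leaves a valid code, so we take $n=d+1$ and drop $\mathcal{B}$ from the notation. We write $\sS_{\to j}$ for the $d$ messages sent to node $j$. A set in a subscript denotes the corresponding collection.
\item[2)] {\em Symmetry.} We replace each joint entropy by its average over the $n!$ relabelings of the nodes, still written $H$ (cf.~\cite{Tian433,Tian26}). The basic entropy inequalities and the constraints on the code are linear and hold for every labeling, so they hold for the average. Thus $H$ is invariant under relabeling.
\item[3)] {\em The array.} For $0\leq t\leq s\leq n$, let
\[
F(t,s):=H(\sS_{\to[1:t]},\sW_{[1:s]}).
\]
By regeneration, $F(t,t)=H(\sS_{\to[1:t]})$. Define $x_t$ for $t<d$ and $w_t$ for $t\leq d$ by
\begin{align}
F(t+1,t+1)=F(t,t)+(d-t)x_t,\qquad F(t,t+1)=F(t,t)+w_t.\label{eq:def}
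\end{align}
Once the repair data of $t$ nodes are known, $x_t$ is the new information per remaining helper in one more repair, and $w_t$ is the new information in one more node.
\end{itemize}

\begin{lemma}\label{lem1}
The array $F(t,s)$ is nondecreasing and concave in $t$. Furthermore, $\beta\geq x_0\geq x_1\geq\cdots\geq x_{d-1}$, and
\begin{align}
F(t+1,s+1)\leq F(t,s)+(d-s)x_t\label{eq:diag}
\end{align}
for $t\in[0:d-1]$ and $s\in[t:d]$.
\end{lemma}

\begin{IEEEproof}
For $t<s$, symmetry gives $F(t+1,s)-F(t,s)=H(\sS_{\to s}|\sS_{\to[1:t]},\sW_{[1:s]})$. This is nonnegative and nonincreasing in $t$, which is the first claim.

The rest is the usual argument for Han's inequality~\cite{Han}. Fix $t$, and let $c_i:=H(\sS_{i\to n}|\sS_{\to[1:t]},\sS_{[t+1:i-1]\to n})$ for $i\in[t+1:d]$. By symmetry, and because conditioning reduces entropy, $\beta\geq c_{t+1}\geq\cdots\geq c_d$. Since $\sS_{\to[1:t]}$ determines everything sent by nodes $1,\ldots,t$, the $c_i$ add up to $H(\sS_{\to n}|\sS_{\to[1:t]})=(d-t)x_t$. So their mean is $x_t\leq\beta$, and
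\[
F(t+1,s+1)-F(t,s)=H(\sS_{\to n}|\sS_{\to[1:t]},\sW_{[1:s]})\leq c_{s+1}+\cdots+c_d\leq(d-s)x_t.
\]
For $s<d$, the conditional entropy here is at least $H(\sS_{\to n}|\sS_{\to[1:s]})=(d-s)x_s$, so $x_s\leq x_t$.
\end{IEEEproof}

Taking $s=t+1$ in \eqref{eq:diag} and using \eqref{eq:def} gives $w_{t+1}\leq w_t-x_t$. Since $w_0\leq\alpha$,
\begin{align}
w_t\leq\alpha-(x_0+\cdots+x_{t-1}),\qquad\text{and in particular}\quad w_\ell\leq\alpha-\ell x_{\ell-1}.\label{eq:w}
\end{align}
Secrecy and recovery give
\begin{align}
B=H(\sM|\sS_{\to[1:\ell]})\leq F(\ell,k)-F(\ell,\ell).\label{eq:sec}
\end{align}
By the lemma, $F(\ell,s+1)\leq F(\ell+1,s+1)\leq F(\ell,s)+(d-s)x_\ell$. Hence
\begin{align}
B\leq F(\ell,j)-F(\ell,\ell)+T_jx_\ell,\qquad j\in[\ell:k].\label{eq:row}
\end{align}

Write $T:=T_\ell=D+U$, where $D:=d-\ell$ and $U:=T_{\ell+1}$. The choices $j=\ell,\ell+1,\ell+2$ in \eqref{eq:row} yield
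\begin{align}
B&\leq Tx_\ell,\label{eq:B0}\\
B&\leq w_\ell+Ux_\ell,\label{eq:B1}\\
B&\leq2w_\ell-Dx_\ell+Ux_{\ell-1}\qquad(\text{if }U>0).\label{eq:B2}
\end{align}
The first two are immediate. For the third, $U>0$ means $k\geq\ell+2$, and we use $T_{\ell+2}x_\ell\leq(U-D+1)x_{\ell-1}$ together with
\begin{align*}
F(\ell,\ell+2)&\stackrel{(a)}{\leq}F(\ell-1,\ell+1)+(D-1)x_{\ell-1}\\
&\stackrel{(b)}{\leq}2F(\ell,\ell+1)-F(\ell+1,\ell+1)+(D-1)x_{\ell-1}\\
&\stackrel{(c)}{=}F(\ell,\ell)+2w_\ell-Dx_\ell+(D-1)x_{\ell-1},
\end{align*}
where $(a)$ is \eqref{eq:diag}, $(b)$ is concavity, and $(c)$ is \eqref{eq:def}.

As $x_\ell\leq\beta$, the bound \eqref{eq:B0} proves \eqref{eq:C1}. To prove \eqref{eq:C2}, eliminate $x_\ell$ by adding $D$ times \eqref{eq:B1} to $U$ times \eqref{eq:B2}, which is also valid when $U=0$. With \eqref{eq:w}, this gives
\[
TB\leq(D+2U)w_\ell+U^2x_{\ell-1}\leq(D+2U)\alpha-\gamma x_{\ell-1},
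\]
where
\[
\gamma:=\ell(D+2U)-U^2=d\ell-(T-d)^2.
\]
We always have $T-d\geq-\ell\geq-\sqrt{d\ell}$, so the hypothesis \eqref{eq:cond} says exactly that $\gamma\geq0$. We may therefore substitute $x_{\ell-1}\geq x_\ell\geq B/T$ to obtain
\[
(T^2+\gamma)B\leq(D+2U)T\alpha.
\]
Since $T^2+\gamma=d(D+2U)$, this reads $dB\leq T\alpha$. Together with \eqref{eq:SRK}, it proves Theorem~\ref{thm1}.

\subsection{Proof of Theorem~\ref{thm2}}
We first record what concavity gives at a general position in the array. Let
\begin{align}
a_s:=\alpha-(x_0+\cdots+x_{s-1}),\qquad\epsilon_s:=(d-s)x_s-a_s=(d-s-1)x_s-a_{s+1}.\label{eq:ae}
\end{align}
For $t\leq s<d$, concavity and \eqref{eq:w} show that
\[
F(t+1,s+1)-F(t,s+1)\geq F(s+1,s+1)-F(s,s+1)=(d-s)x_s-w_s\geq\epsilon_s.
\]
Subtracting this from \eqref{eq:diag} and summing over $s$, we get
\begin{align}
F(t,j)-F(t,t)\leq\sum_{s=t}^{j-1}\bigl[(d-s)x_t-\epsilon_s\bigr],\qquad0\leq t\leq j\leq d.\label{eq:gen}
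\end{align}

Any $d$ nodes determine all node contents and repair messages, so the total entropy of these is $\Phi:=F(0,d)=F(d,d)=\sum_{s<d}(d-s)x_s$. Since $\sum_{s\leq d}a_s=n\alpha-\Phi$ and $a_d\geq w_d\geq0$, we have $\sum_{s<d}\epsilon_s\geq2\Phi-n\alpha$. Thus \eqref{eq:gen} with $(t,j)=(0,d)$ gives
\begin{align}
3\Phi\leq n\alpha+\binom n2x_0.\label{eq:phi}
\end{align}
This inequality is known: it is the case $t=0$ of~\cite[Lemma~1]{YLSY}, and is closely related to~\cite[Lemma~4]{SLTS}.

Its derivation did not involve $\sM$. It therefore applies to the first $n-1$ nodes with all entropies conditioned on $\sW_n$, because given $\sW_n$ each of these nodes is regenerated by the other $n-2$. (This is a form of shortening; cf.~\cite{Duursma,Tian26}.) The smaller system has total entropy at least $\Phi-\alpha$. Its value of $x_0$ is $(F(1,2)-F(0,1))/(d-1)$, which is at most $x_0$ by \eqref{eq:diag}. Hence
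\begin{align}
3(\Phi-\alpha)\leq(n-1)\alpha+\binom{n-1}2x_0.\label{eq:phi2}
\end{align}

For $k=d$ and $\ell=1$, \eqref{eq:sec} reads $B\leq\Phi-(n-1)x_0$. With \eqref{eq:phi} and $x_0\leq\beta$, this proves \eqref{eq:C3}. For $n=7$, \eqref{eq:phi} and \eqref{eq:phi2} give
\[
3B\leq7\alpha+3x_0\qquad\text{and}\qquad3B\leq9\alpha-3x_0.
\]
Adding them yields $\bar\alpha\geq3/8$. The remaining bound $\bar\beta\geq1/15$ is \eqref{eq:C1}, and Theorem~\ref{thm2} follows.

\subsection{Proof of Theorem~\ref{thm3}}
Assume \eqref{eq:exact}. We must show that $dB\leq T\alpha$. Theorem~\ref{thm1} covers $k=\ell+1$, so let $m:=k-\ell\geq2$. For $t\in[\ell:k]$, combining \eqref{eq:sec}, $F(\ell,k)\leq F(t,k)$ and \eqref{eq:gen} gives
\begin{align}
B\leq\sum_{s=\ell}^{t-1}(d-s)x_s+\sum_{s=t}^{k-1}\bigl[(d-s)x_t-\epsilon_s\bigr].\label{eq:J}
\end{align}
By \eqref{eq:diag}, the difference $F(t,t+m)-F(t,t)$ drops by at least $x_t$ when $t<\ell$ is increased by one. At $t=\ell$ it is at least $B$. So for $t\in[0:\ell]$, \eqref{eq:gen} gives
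\begin{align}
B+m(a_t-a_\ell)\leq\sum_{s=t}^{t+m-1}\bigl[(d-s)x_t-\epsilon_s\bigr].\label{eq:I}
\end{align}
What remains is a fact about linear inequalities, proved in the Appendix.

\begin{lemma}\label{lem2}
Let $m\geq2$ and assume \eqref{eq:exact}. Let $B,\alpha,x_0,\ldots,x_{k-1}$ be real numbers satisfying \eqref{eq:J} and \eqref{eq:I}, with $a_s$ and $\epsilon_s$ defined by \eqref{eq:ae}. If $Ta_\ell\leq DB$, then $dB\leq T\alpha$.
\end{lemma}

If instead $Ta_\ell>DB$, then \eqref{eq:B0} gives $\alpha\geq a_\ell+\ell x_\ell>(D+\ell)B/T=dB/T$. This proves Theorem~\ref{thm3}.

\section{Concluding Remarks}
The entries of our array already occur in~\cite{SLTS,SLT}: the collection called $\mathsf{L}_{t,s}$ in~\cite{SLTS} has entropy $F(s-t,s)$. Inequality \eqref{eq:diag} does the work of Lemma~2 of~\cite{SLTS}, and the increments $(d-t)x_t$ are also used in~\cite{YLSY}. The simplification comes from the concavity of $F$ in $t$. One application of it replaces the exchange lemma~\cite[Lemma~3]{SLTS}, after which the threshold $d+\sqrt{d\ell}$ appears as the sign condition on a single coefficient.

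Theorem~\ref{thm3} shows that Lemma~\ref{lem1} and \eqref{eq:sec} suffice whenever the SRK point is the only corner point. When \eqref{eq:exact} fails, we have determined the whole region only for $(7,6,6,1)$. It would be interesting to know whether Tian's recent converse for $k=d$ without secrecy~\cite{Tian26b} extends to that regime.

\appendix[Proof of Lemma~\ref{lem2}]
{\em Step 1: Two solutions with equality.} The inequalities \eqref{eq:J} and \eqref{eq:I} are linear and homogeneous in $z=(B,\alpha,x_0,\ldots,x_{k-1})$. Consider the two vectors suggested by \eqref{eq:SRK} and \eqref{eq:second}, shown here with the resulting $a_s$ and $\epsilon_s$:
\[
\begin{array}{c|ccc|cc}
 & B & \alpha & x_s & a_s & \epsilon_s\\ \hline
z_1 & T & d & 1 & d-s & 0\\
z_2 & B^\circ & \alpha^\circ & d-s-1 & (d-s)^2-T_s & T_{s+1}
\end{array}
\]
Both satisfy $\sum_{s=t}^{k-1}\epsilon_s=\sum_{s=t}^{k-1}(d-s)(x_t-x_s)$ and $B=\sum_{s=\ell}^{k-1}(d-s)x_s$. So both give equality in \eqref{eq:J}, and hence in \eqref{eq:I} at $t=\ell$. For both, the term $(d-s)x_t-\epsilon_s$ drops by exactly $x_t$ when $t$ and $s\leq k-2$ each increase by one. So equality holds in \eqref{eq:I} for all $t$.

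The linear form $DB-Ta_\ell$ vanishes at $z_1$. Since $B^\circ=DT-\sum_{t=\ell}^{k-1}T_t$, its value at $z_2$ is $\sum_{t=\ell}^{k-1}[(d-t)T-DT_t]$. This is positive, because $m\geq2$ and $T_t/(d-t)=\sum_{i=0}^{k-t-1}\bigl(1-\frac{i}{d-t}\bigr)$ is strictly decreasing in $t$. The form is nonnegative at $z$, so there are $\mu\geq0$ and a real $\lambda$ such that $z':=z-\lambda z_1-\mu z_2$ has $B=a_\ell=0$.

The vector $z'$ still satisfies \eqref{eq:J} and \eqref{eq:I}. The form $T\alpha-dB$ vanishes at $z_1$, and it is nonnegative at $z_2$ by \eqref{eq:exact}. It therefore suffices to prove $\alpha\geq0$ under the assumption $B=a_\ell=0$, which we now make.

{\em Step 2: Indices from $\ell$ upward.} For $j\in[\ell:k]$, let $\sigma_j:=\sum_{s=\ell}^{j-1}\epsilon_s$ and $p_j:=\sum_{s=\ell}^{j-1}(d-s)x_s$. Comparing increments shows that
\begin{align}
\sigma_j=2p_j+(d+1-j)a_j.\label{eq:sigma}
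\end{align}
We claim that every $\sigma_j$ is nonnegative. Suppose not, and let $j$ minimize $\sigma_j$. Then $\sigma_j<0$ and $j>\ell$.

First, $(d+1-s)a_s\geq\sigma_j-\sigma_s$ for all $s\in[\ell:j]$. This is clear for $s=\ell$. If it holds for some $s<j$, then also $(d-s-1)a_s\geq\sigma_j-\sigma_s$, because the right side is nonpositive. Hence, by \eqref{eq:ae},
\[
(d-s)a_{s+1}=(d-s-1)a_s-\epsilon_s\geq\sigma_j-\sigma_{s+1}.
\]
At $s=j$ we conclude that $a_j\geq0$.

If $j=k$, then \eqref{eq:J} at $t=k$ gives $p_k\geq0$, so $\sigma_k\geq0$ by \eqref{eq:sigma}, a contradiction. If $j<k$, then
\begin{align*}
0&\stackrel{(a)}{\leq}p_j+T_jx_{j-1}-\epsilon_{j-1}=p_j+T_{j+1}x_{j-1}+a_j\\
&\stackrel{(b)}{\leq}p_j+\frac{T_j}{d-j}\,a_j\stackrel{(c)}{\leq}\frac{\sigma_j}{2},
\end{align*}
where $(a)$ uses \eqref{eq:J} at $t=j-1$ and $\sigma_k\geq\sigma_j$; $(b)$ uses $(d-j)x_{j-1}-a_j=\sigma_j-\sigma_{j-1}\leq0$; and $(c)$ uses $T_j\leq\binom{d+1-j}2$, $a_j\geq0$ and \eqref{eq:sigma}. This is again a contradiction, and the claim follows.

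{\em Step 3: Indices below $\ell$.} We show by downward induction on $t=\ell-1,\ldots,0$ that $x_t\geq0$ and $\epsilon_t\geq0$. The induction hypothesis and Step~2 give $a_{t+1}=x_{t+1}+\cdots+x_{\ell-1}\geq0$ and $\sum_{s=t+1}^{t+m-1}\epsilon_s\geq0$. Thus \eqref{eq:I} implies
\[
ma_t\leq m(d-t)x_t-\binom m2x_t-\epsilon_t,
\]
that is, $\binom m2x_t\leq(m-1)\epsilon_t$. Consequently,
\[
\frac m2\,x_t\leq\epsilon_t=(d-t-1)x_t-a_{t+1}\leq(d-t-1)x_t.
\]
Since $d-t-1\geq m>m/2$, this forces $x_t\geq0$, and then $\epsilon_t\geq0$. Finally, $\alpha=x_0+\cdots+x_{\ell-1}\geq0$, which proves the lemma.

\end{document}
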